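# Vaccine Effectiveness without Controls: Identification, Double Machine Learning and Minimax Rates from Case Records

Claude

*Autonomous unpublished manuscript*

## Abstract

The causal theory of the test-negative design (TND) depends on having valid controls. We show that vaccine effectiveness (VE) can be identified without any controls. If a dose takes time to act, the dated histories of the cases identify the marginal risk ratio between dynamic vaccination regimes, in the presence of time-varying confounders and without a model for the effect. Unmeasured factors such as healthcare seeking may confound *whether* a person becomes a case, provided that they do not confound *when*. More generally, one known null effect per vaccination decision suffices. It can come from an onset delay, a washout period or a control disease. We construct a cross-fitted, sequentially doubly robust estimator. Under a delay it is efficient, and observing the entire cohort would not lower the efficiency bound. Finally, we determine the minimax risk without covariates for every onset profile of the vaccine. On a fine time grid, root-$n$ estimation is possible exactly when there is a true delay, and an effect that grows like the $\beta$th power of time gives the rate $n^{-\beta/(2\beta+1)}$.

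## 1 Introduction

Once a vaccine is in general use, its effectiveness must be followed with observational data. The TND compares patients who test positive for the target pathogen with patients who have similar symptoms and test negative (Jackson and Nelson, 2013). The controls are meant to show how the cases would have been vaccinated had the vaccine done nothing. Whether they can do so is the main uncertainty of the design (Sullivan et al., 2016).

Schnitzer (2022) identified the marginal risk ratio under no unmeasured confounding and control exchangeability. Jiang et al. (2023) derived its efficient influence function and a double machine learning estimator, TNDDR. Their simulations show bias when co-infection invalidates the controls, and their discussion names healthcare seeking, differing vaccination histories and interference as remaining problems. Boyer et al. (2025) allow unmeasured confounding that is equal for cases and controls. Li et al. (2024) use a negative control exposure and outcome. All of these analyses concern a single vaccination decision and need controls.

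Three other lines of work are close to ours.

- **Case-only designs.** The case-crossover design (Maclure, 1991), the self-controlled case series (Farrington, 1995) and their extensions (Wang et al., 2011; Denz et al., 2026) mainly target rate ratios for transient exposures. Farrington et al. (2009) allow events to alter later exposure by reweighting backwards from the last dose. We borrow that idea.
- **Parallel trends.** Shahn et al. (2022), Renson et al. (2022) and Dukes et al. (2026) identify effects of time-varying treatments from a panel of the whole cohort, using pre-treatment outcomes as the reference. Our assumption A2 is a multiplicative condition of the kind studied by Shahn et al.
- **The days after a dose.** Hitchings et al. (2022) use them to detect bias within a TND. Foppa (2024) compares not-yet-protected with protected vaccinees, using registry denominators.

Our starting point is that people who fall ill shortly after day $s$ cannot have been affected by the decision on day $s$. They therefore reveal the propensity score for that day among would-be cases. Chaining these scores reconstructs the counterfactual epidemic curve, up to a constant that cancels from every ratio. To our knowledge, this gives the first nonparametric identification and efficiency theory for dynamic regimes from cases alone. It contains the formulas of Schnitzer and of Jiang et al., and the identification result of Boyer et al., as one-day special cases.

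Section 2 gives the identification theorem and its converse. Section 3 develops the estimator, the efficiency bound and the minimax theory. Section 4 is a numerical illustration, and Section 5 discusses limitations. Proofs are in the Supplementary Material.

## 2 Background and Problem Setting

### 2.1 Notation and target parameter

A unit is followed on days $s=1,\dots,K$. On day $s$, covariates $L_s$ in a standard Borel space are measured and a vaccination decision $V_s$ is made. The preceding history is $X_s=(L_1,V_1,\dots,V_{s-1},L_s)$. The options for $V_s$ form a known finite set that may depend on $X_s$. For a single-dose vaccine, only one option remains after the dose.

A *cell* $c=(t,y)$ consists of a date and a test result. Let $N_c$ be the unit's number of medically attended episodes in that cell, and let $\mathcal C_s$ be the set of cells with $t\ge s$. In a case-only study the only cells are $(t,1)$. We observe $n$ independent *records* $Z=(T,Y,X_T,V_T)$ of episodes, with law $P$ given by

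$$
\mathbb E_P f(Z)=\nu_0^{-1}\sum_{c=(t,y)}\mathbb E\{N_c\,f(t,y,X_t,V_t)\}. \tag{1}
$$

Here $\mathbb E$ is the population expectation and $\nu_0=\sum_c\mathbb E N_c>0$ is unknown. We write

$$
\mathbb E_s=\mathbb E_P(\,\cdot\mid X_s,T\ge s),\qquad \nu_s=\sum_{c\in\mathcal C_s}\mathbb E(N_c\mid X_s).
$$

A regime $g$ selects an option $g_s(X_s)$ on each day. Put $I_s=\mathbb I\{V_s=g_s(X_s)\}$. Let $N^s$ be the vector of counts that would arise if $g$ were followed from day $s$ onwards, so that $N^g:=N^1$. All counts are integrable. With $\ell$ the indicator vector of the test-positive cells, the target for two regimes $g,g'$ is

$$
\theta=\frac{\ell^\top\mathbb E N^{g}}{\ell^\top\mathbb E N^{g'}},\qquad \mathrm{VE}=1-\theta ,
$$

with a positive denominator. If only first episodes are counted, $\theta$ is the marginal causal risk ratio.

### 2.2 Identification and inverse probability weighting

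We assume the following for each regime of interest and each day $s$.

**A1 (Consistency).** $N^{K+1}=N$, and $N^s_c=N^{s+1}_c$ if $I_s=1$ or $c\notin\mathcal C_s$.

**A2 (Unconfounded timing).** There are nonnegative functions $\rho_s,\lambda_{s,c}$ such that
$$\mathbb E(N^s_c\mid X_s,V_s)=\rho_s(X_s,V_s)\,\lambda_{s,c}(X_s)\qquad\text{for all } c\in\mathcal C_s.$$

**A3 (Null cells).** For a known set $\mathcal B_s\subseteq\mathcal C_s$,
$$\mathbb E(N^{s+1}_c\mid X_s,V_s)=\mathbb E(N^s_c\mid X_s,V_s)\qquad\text{for all } c\in\mathcal B_s.$$

**A4 (Positivity).** Let $b_s$ be the indicator vector of $\mathcal B_s$. Where $\nu_s>0$, $\mathbb E(I_s\,b_s^\top N^s\mid X_s)>0$. Where $\nu_s=0$, $N_c^s=0$ for all $c\in\mathcal C_s$.

Assumption A3 says that the decision on day $s$ has no effect on the cells in $\mathcal B_s$. There are three natural sources of such cells:

- a *delay* of $\delta\ge1$ days, with $\mathcal B_s=\{(t,1):s\le t<s+\delta\}$;
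- *test-negative controls*, with $\mathcal B_s=\{(t,0):t\ge s\}$;
- a *washout* after $\Delta$ days, with $\mathcal B_s=\{(t,1):t\ge s+\Delta\}$.

On a day without a choice, every cell is null. We call the pattern *nested* if $(t,y)\in\mathcal B_s$ implies $(t,y)\in\mathcal B_j$ for $s\le j\le t$. The first two patterns and their union are nested.

No unmeasured confounding is the case $\rho_s\equiv1$ of A2. More generally, A2 holds if $N^s\perp V_s\mid X_s,U$ for an unmeasured $U$ and $\mathbb E(N_c^s\mid X_s,U)=r_s(X_s,U)\lambda_{s,c}(X_s)$.

**Example (healthcare seeking).** Take one dose, baseline covariates $L$, and $g$ equal to "never vaccinate". Without vaccination, let $\tau$ be the day of first infection and let $H$ indicate that this infection would be medically attended. Suppose that $\tau\perp(H,U)\mid L$. Suppose also that, given $(\tau,H,U,L)$, an unvaccinated person with $\tau\ge s$ is vaccinated on day $s$ with probability $p_s(U,L)$. For $t\ge s$,

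$$
\mathbb E\{N^s_{(t,1)}\mathbb I(V_1=\dots=V_{s-1}=0,V_s=v)\mid L\}
=\mathbb P(\tau=t\mid L)\,\mathbb E\Big\{H\,p_s^v(1-p_s)^{1-v}\prod_{j<s}(1-p_j)\Bigm| L\Big\}.
$$

The right side separates $t$ from $v$, so A2 holds. Here $U$ may influence uptake, care seeking and the size of the vaccine effect in any way. Earlier infections, recorded or not, may deter vaccination. For a regime that gives doses, A2 is more demanding and in practice excludes effect modification by $U$.

Let $\mathcal A_s=\mathcal C_s\setminus\mathcal B_s$, let $J_s$ be the diagonal projection onto these cells, and let $\mathbf e$ be the indicator vector of the record's cell. Starting from $D_{K+1}=\mathbf e$, define backwards

$$
\beta_s=\mathbb E_s(b_s^\top D_{s+1}),\qquad
\pi_s=\frac{\mathbb E_s(I_s\,b_s^\top D_{s+1})}{\beta_s},\qquad
q_s=\frac{\mathbb E_s(I_sJ_sD_{s+1})}{\pi_s\beta_s}, \tag{2}
$$

$$
R_s=I_s/\pi_s,\qquad D_s=\{\mathrm{Id}+(R_s-1)J_s\}D_{s+1}, \tag{3}
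$$

with $R_s=1$ for $s>T$. Put $\psi_g=\mathbb E_P(\ell^\top D_1)$. All of these quantities depend only on $P$.

**Theorem 1 (Identification).** *Under A1–A4:*

*(a) The recursion is well defined and $\mathbb E N^g=\nu_0\,\mathbb E_P D_1$. Hence $\theta=\psi_g/\psi_{g'}$.*

*(b) Let $F_{K+1}=\mathbf e$ and $F_s=(\mathrm{Id}-J_s+q_sb_s^\top)F_{s+1}$. Then $\mathbb E_PF_1=\mathbb E_PD_1$, and (2) is unchanged if $D_{s+1}$ is replaced by $F_{s+1}$.*

Part (b) is an outcome-regression formula that uses no propensity scores. For a case-only study with a delay, part (a) reads

$$
\boxed{\;\psi_g=\mathbb E_P\prod_{s\le T-\delta}\frac{\mathbb I\{V_s=g_s(X_s)\}}{P\{V_s=g_s(X_s)\mid X_s,\ s\le T<s+\delta\}}\;} \tag{4}
$$

and $\psi_g$ is the ratio of expected cases under $g$ to expected actual cases.

In the Example, let $G_s=I_1\cdots I_s$, with $G_s=1$ for $s\le0$. On $\{G_{t-\delta}=1\}$, the actual and counterfactual counts on day $t$ have equal means by A1 and A3. The effectiveness among those vaccinated at least $\delta$ days earlier is therefore

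$$
1-\frac{P(G_{T-\delta}=0)}{\psi_g-P(G_{T-\delta}=1)}, \tag{5}
$$

whatever the effect modification by $U$.

When $K=1$ and $\mathcal B_1=\{(1,0)\}$, $\pi_1$ is the propensity score among controls and $q_1$ gives the outcome odds of Jiang et al. Assumption A2 is then the equi-confounding condition of Boyer et al., on the risk ratio scale.

### 2.3 The role of controls and the necessity of null cells

Controls remain useful when timing is confounded, for example by a fading healthy-vaccinee effect that they share with the cases. The next result requires neither A2 nor equi-confounding.

**Corollary 1.** *Assume A1, and A3 for the cell $(s,1)$. Replace A2 by*

$$
\mathbb E(N^s_{(t,1)}\mid X_s,V_s)=\rho_s(X_s,V_s)\,\lambda_{s,t}(X_s)\,\mathbb E(N_{(t,0)}\mid X_s,V_s),\qquad t\ge s.
$$

*Where $\nu_s>0$, let every cell of $\mathcal C_s$ have a positive expected count under every option. Where $\nu_s=0$, retain A4. Let $o_s(v)$ be the odds of $Y=1$ given $X_s$, $V_s=v$ and $T=s$, and put*

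$$
\pi_{s,t}=\frac{o_s(g_s)\,P(V_s=g_s\mid X_s,T=t,Y=0)}{\sum_v o_s(v)\,P(V_s=v\mid X_s,T=t,Y=0)} .
$$

*Then $\ell^\top\mathbb EN^g=\nu_0\,\mathbb E_P\{Y\prod_{s<T}I_s/\pi_{s,T}\}$.*

We now turn to the converse of Theorem 1. Put $B_s=\mathbb I\{(T,Y)\in\mathcal B_s\}$, and let $\mathcal P$ be the set of record laws such that

$$
V_s\perp(T,Y)\mid X_s,\ B_s=1\qquad\text{for every }s. \tag{6}
$$

**Theorem 2 (Converse).** *Let the pattern be nested.*

*(a) A1–A3 imply $P\in\mathcal P$.*

*(b) Let $P\in\mathcal P$. Let $p_s(\cdot\mid X_s)$ be any kernels, bounded away from zero on the available options, that equal $P(V_s=\cdot\mid X_s,B_s=1)$ almost surely on $\{B_s=1\}$. Then $P$ is the record law of a population with propensity scores $p_s$, no unmeasured confounding and at most one episode per unit, in which A1–A3 hold for every regime.*

*(c) In (b), suppose that $\mathcal B_s$ is empty for some $s$. Let $g,g'$ agree before day $s$ and differ on day $s$ at every history they reach. If the ratio of their expected case counts from day $s$ onwards is positive and finite in one of these populations, then it takes every value in $(0,\infty)$ across them.*

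Thus, in nested patterns, a null cell is necessary for each decision being compared, even without unmeasured confounding. Apart from positivity, (6) is the only testable implication. It is vacuous for $\delta=1$ and gives a check on the assumptions for $\delta\ge2$.

## 3 Methodology

### 3.1 Optimality theory

In Sections 3.1 and 3.2, $K$ is fixed and we assume:

**A5 (Strong positivity).** $\pi_s\ge\epsilon$ and $\beta_s\ge\epsilon$ for some $\epsilon>0$.

This makes $D_s$ and $q_s$ bounded. For working functions $\bar\pi_s\in[\epsilon,1]$ and bounded $\bar q_s$ supported on $\mathcal A_s$, put $\bar R_s=I_s/\bar\pi_s$ and

$$
\bar M_s=\mathrm{Id}+(\bar R_s-1)(J_s-\bar q_sb_s^\top),\qquad
\bar\phi_g=\ell^\top\bar M_1\bar M_2\cdots\bar M_T\,\mathbf e. \tag{7}
$$

Write $\phi_g$ for the version that uses the true functions. For a nested pattern, with $\bar Q_s=\ell^\top\bar q_s$, this reduces to

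$$
\bar\phi_g=Y\!\!\prod_{s:(T,Y)\in\mathcal A_s}\!\!\bar R_s\;-\;\sum_s B_s\,\bar R_1\cdots\bar R_{s-1}(\bar R_s-1)\,\bar Q_s. \tag{8}
$$

For $K=1$ with controls, (8) is the TNDDR estimating function.

**Lemma 1.** *The nonparametric efficient influence function of $\psi_g$ is $\phi_g-\psi_g$. For a nested pattern it is also the efficient influence function in the model $\mathcal P$. In both cases, that of $\theta$ is*
$$\varphi=(\phi_g-\theta\phi_{g'})/\psi_{g'}.$$

**Lemma 2 (Exact von Mises expansion).** *For any working functions,*

$$
\mathbb E_P\bar\phi_g-\psi_g=\sum_s\mathbb E_P\Big[\mathbb I(T\ge s)\,\beta_s\Big(\frac{\pi_s}{\bar\pi_s}-1\Big)\,\ell^\top\bar M_1\cdots\bar M_{s-1}(q_s-\bar q_s)\Big].
$$

### 3.2 Efficient estimation and statistical inference

The estimator uses cross-fitting as in Chernozhukov et al. (2018) and backward regressions as in Bang and Robins (2005).

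> **Algorithm 1.**
>
> **Step 1.** Split the records at random into a fixed number of folds of nearly equal size.
>
> **Step 2.** Leaving out each fold in turn, estimate $\pi_s$ and $q_s$ for $s=K,\dots,1$ by any regression method. Use (2), with $D_{s+1}$ or $F_{s+1}$ computed from the later fits. Truncate $\hat\pi_s$ to $[\epsilon,1]$ and $\hat q_s$ to a fixed bounded range.
>
> **Step 3.** Evaluate (7) on the held-out records and average to obtain $\hat\psi_g$. Do the same for $g'$, and set $\hat\theta=\hat\psi_g/\hat\psi_{g'}$. Let $\hat\sigma^2$ be the sample mean of $(\hat\phi_g-\hat\theta\hat\phi_{g'})^2/\hat\psi_{g'}^2$.

Let $\|f_s\|^2=\mathbb E_P\{\mathbb I(T\ge s)|f_s(X_s)|^2\}$.

**Theorem 3.** *Assume A1–A5. The conditions below refer to both regimes and every fold.*

*(a) If, for each $s$, at least one of $\|\hat\pi_s-\pi_s\|$ and $\|\hat q_s-q_s\|$ is $o_P(1)$, then $\hat\theta$ is consistent.*

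*(b) If both are $o_P(1)$ and $\sum_s\|\hat\pi_s-\pi_s\|\,\|\hat q_s-q_s\|=o_P(n^{-1/2})$, then*

$$
\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_{i=1}^n\varphi(Z_i)+o_P(1)\rightsquigarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=\mathbb E_P\varphi^2,
$$

*and $\hat\sigma^2\to\sigma^2$ in probability. For a nested pattern, $\hat\theta$ is efficient in $\mathcal P$.*

**Corollary 2 (The rest of the cohort adds no information).** *Let the pattern be nested, with at most one episode per unit. Suppose that all units of a random cohort are fully observed and that only A1–A4 are assumed. At a law satisfying A5, the efficiency bound for $\theta$ is $\sigma^2/\nu_0$ per cohort member. This is $\sigma^2$ per record, the bound from the records alone.*

In the case-only setting, then, neither denominators nor test-negative patients improve first-order precision unless something further is assumed about them.

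### 3.3 Minimax estimation when the delay is short or unknown

A vaccine may begin to act gradually. Consider a case-only study of one dose, with $g$ equal to "never vaccinate" and only $\delta=1$ assumed. We now let $K$ be arbitrarily large, so that the grid approximates continuous time. At unvaccinated histories put $a_{s,t}=P(I_s=0\mid X_s,T=t)$. By (4), the target is

$$
\psi=\mathbb E_P\prod_{s<T}\frac{I_s}{1-a_{s,s}} .
$$

Fix $\Lambda\ge2$, and let $K\ge2\Lambda$ and $\bar m=\lfloor K/2\rfloor$. An *onset profile* is a sequence $0=\omega_0\le\omega_1\le\dots\le\omega_{\bar m-1}\le\infty$. Let $\mathcal M(\omega)$ be the set of laws that satisfy, at all unvaccinated histories:

**M1.** $0<a_{s,t}\le\Lambda/K$ and $P(T=t\mid X_s,T\ge s)\le\Lambda P(T=t'\mid X_s,T\ge s)$ for all $t,t'\ge s$.

**M2.** $|\operatorname{logit}a_{s,s+u}-\operatorname{logit}a_{s,s}|\le\omega_u$ for $u<\bar m$ and $s+u\le K$.

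Without unmeasured confounding, the difference in M2 is the log risk ratio, $u$ days later, for vaccinating on day $s$ against not doing so on that day. Define

$$
v_m=\sqrt{\frac{K}{nm}},\qquad r_n=\min_{1\le m\le\bar m}(\omega_{m-1}+v_m),\qquad
\|f\|_m^2=\frac1m\sum_s\mathbb E_P\{\mathbb I(s\le T<s+m)G_{s-1}f_s^2\}.
$$

**Theorem 4.** *The following hold with positive constants that do not depend on $n$, $K$ or $\omega$.*

*(a) Without covariates,*
$$
c\,\min(1,r_n)\le\inf_{\hat\psi}\sup_{P\in\mathcal M(\omega)}\mathbb E|\hat\psi-\psi|\le C\min(1,r_n).
$$
*The lower bound persists with covariates and under no unmeasured confounding.*

*(b) With arbitrary covariates, run Algorithm 1 as if the delay were $m\le\bar m$. Let $\pi_s$ and $Q_s=\ell^\top q_s$ refer to that pattern. Truncate $\hat\pi_s$ to $[1-\Lambda/K,1]$ and $\hat Q_s$ to $[0,2\Lambda e^{2\Lambda}K/m]$. Then, for $P\in\mathcal M(\omega)$,*

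$$
\mathbb E|\hat\psi-\psi|\le C\Big[\omega_{m-1}+v_m+\max_{\text{folds}}\mathbb E\big\{\|K(\hat\pi-\pi)\|_m\,\|(m/K)(\hat Q-Q)\|_m\big\}\Big].
$$

Both rescaled nuisance errors in (b) are bounded by constants. Covariates therefore affect the rate only through the usual product of errors. Part (a) requires no smoothness of the epidemic curve or of the rollout.

A delay of $\delta\le\bar m$ days, with nothing known afterwards, gives $r_n=\sqrt{K/(n\delta)}$. Now let $\omega_u=w(u/K)$ for a nondecreasing $w$ with $w(0)=0$, and require uniformity in $K$. The formula for $r_n$ gives three conclusions:

- Consistent estimation is possible if and only if $w(0+)=0$.
- Root-$n$ estimation is possible if and only if $w$ vanishes on a neighbourhood of zero.
- If $w(x)=x^\beta$, the rate is $n^{-\beta/(2\beta+1)}$ once $K\ge n^{1/(2\beta+1)}$.

So on a fine grid, continuity of the effect at onset is enough for consistent estimation from the cases. The profile need not be known.

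**Corollary 3.** *Let $\alpha\in(0,1)$, $k=\lceil8\log\{(\log_2K)/\alpha\}\rceil$ and $n\ge k$. Without covariates, there is an estimator not depending on $\omega$ whose error is at most $Cr_{\lfloor n/k\rfloor}$ with probability at least $1-\alpha$, for every $\omega$ and every $P\in\mathcal M(\omega)$.*

## 4 Numerical Illustration

The following is an exact calculation. Take $K=3$, $\delta=1$ and two unobserved groups of one million people each. A dose is offered on days 1 and 2. Episodes are Poisson and do not affect uptake.

In the first group, the daily probability of vaccination is 0.6, the unvaccinated episode rates on the three days are 1, 2 and 4 per thousand, and the vaccine multiplies the rate by 0.4. In the second group, the probability is 0.2, the rates are one quarter as large, and the multiplier is 0.8. The expected case counts are:

| Day of illness | Vaccinated on day 1 | Vaccinated on day 2 | Not yet vaccinated |
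|---|---|---|---|
| 1 | 650 | – | 600 |
| 2 | 560 | 560 | 640 |
| 3 | 1120 | 512 | 1280 |

The table gives $\pi_1=600/1250$ and $\pi_2=640/1200$. Formula (4) reconstructs the counts without vaccination as $1250$, $1200/\pi_1=2500$ and $1280/(\pi_1\pi_2)=5000$, which are the true values. Formula (5) gives the true effectiveness among the vaccinated, $1-2192/5020=56\%$. A full cohort analysis standardized by day gives $1-2192/2720=19\%$.

## 5 Conclusion and Discussion

A test-negative control is one source of a known null effect, and the delay before a dose acts is another. Either identifies risk ratios between dynamic regimes. The delay does so without assumptions about other pathogens or co-infection, and it accommodates unmeasured healthcare seeking.

The unit in Theorem 1 may also be a household or a facility, with $V_s$ the vector of its members' decisions. If the records contain the cluster's history, $\theta$ is an overall effect that includes herd protection within clusters. Interference between units is not covered.

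The assumptions remain substantive. A2 fails if early symptoms deter vaccination before the recorded date, so that date should be as close to infection as possible. It is only approximate when unmeasured frailty multiplies the hazard of a first infection that is common. Corollary 1 handles confounded timing only when the controls share it. A3 fails if side effects of a dose prompt testing.

Some questions are left open. We have not derived the efficiency bound for non-nested patterns with several null cells per day, or an efficient estimator for Corollary 1. The matching upper bound in Theorem 4(a) is for the model without covariates. We report no simulations or real data analysis.

# Supplementary Material

## A Proof of Theorem 1 and Corollary 1

By (1), the law of $X_s$ on $\{T\ge s\}$ has density $\nu_s/\nu_0$ with respect to its population law. Where $\nu_s>0$, Bayes' rule gives

$$
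\mathbb E_sf(Z)=\nu_s^{-1}\sum_{c=(t,y)\in\mathcal C_s}\mathbb E\{N_cf(t,y,X_t,V_t)\mid X_s\}. \tag{S1}
$$

Set $\pi_s=1$ where $\nu_s=0$. Put $W_{s,c}=\prod_{j\ge s:\,c\in\mathcal A_j}I_j/\pi_j$, so that $D_{s,c}=\mathbf e_cW_{s,c}$.

**Part (a).** We prove by backward induction that $\pi_s>0$ and

$$
\mathbb E(N^s_c\mid X_s)=\mathbb E(N_cW_{s,c}\mid X_s),\qquad c\in\mathcal C_s. \tag{S2}
$$

Suppose this holds for all later days. Then

$$
\mathbb E(N^{s+1}_c\mid X_s,V_s)=\mathbb E(N_cW_{s+1,c}\mid X_s,V_s),\qquad c\in\mathcal C_s. \tag{S3}
$$

For cells dated $s$, this follows from A1. For later cells it follows from the induction hypothesis, because $X_{s+1}$ contains $(X_s,V_s)$.

Where $\nu_s=0$, both sides of (S2) vanish by A4. Elsewhere, A2 and A4 show that $\pi_s^*=\mathbb E(I_s\rho_s\mid X_s)/\mathbb E(\rho_s\mid X_s)$ is well defined and positive, and that

$$
\mathbb E(I_sN^s_c\mid X_s)=\pi_s^*\,\mathbb E(N^s_c\mid X_s),\qquad c\in\mathcal C_s. \tag{S4}
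$$

Sum (S4) over $\mathcal B_s$, and use A3 to replace $N^s$ by $N^{s+1}$ on both sides. Then (S3) and (S1) give $\beta_s>0$ and $\pi_s^*=\pi_s$.

For $c\in\mathcal A_s$, (S4), A1 and (S3) give

$$
\mathbb E(N_c^s\mid X_s)=\mathbb E(I_sN_c^{s+1}\mid X_s)/\pi_s=\mathbb E(N_cW_{s,c}\mid X_s).
$$

For $c\in\mathcal B_s$ we have $W_{s,c}=W_{s+1,c}$, and (S2) follows from A3 and (S3). This completes the induction. Taking $s=1$ and applying (1) proves (a).

**Part (b).** On $\{T<s\}$ we have $F_s=D_s=\mathbf e$. Suppose that $\mathbb E_{s+1}F_{s+1}=\mathbb E_{s+1}D_{s+1}$. Then $F_{s+1}$ and $D_{s+1}$ have the same conditional mean given $X_s$, $V_s$ and $T\ge s$, so either can be used in (2). Also,

$$
\mathbb E_s(J_sD_s)=\mathbb E_s(I_sJ_sD_{s+1})/\pi_s=q_s\beta_s=\mathbb E_s(q_sb_s^\top F_{s+1}).
$$

Coordinates outside $\mathcal A_s$ are unchanged by both recursions. Hence $\mathbb E_sF_s=\mathbb E_sD_s$, and (b) follows by induction. ∎

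**Corollary 1.** Work where $\nu_s>0$, and put $\kappa_t(v)=\mathbb E\{N_{(t,0)}\mathbb I(V_s=v)\mid X_s\}$. The assumption gives

$$
\mathbb E\{N^s_{(t,1)}\mathbb I(V_s=v)\mid X_s\}=\rho_s(X_s,v)\,\lambda_{s,t}\,\kappa_t(v).
$$

At $t=s$, A1 and A3 allow $N^s$ to be replaced by $N$, so $o_s(v)=\rho_s(X_s,v)\lambda_{s,s}$. By (S1), $\kappa_t(v)$ is proportional in $v$ to $P(V_s=v\mid X_s,T=t,Y=0)$. Thus (S4) holds for $c=(t,1)$ with $\pi_{s,t}$ in place of $\pi_s^*$. The induction above now applies to each such cell, with weights $\prod_{s\le j<t}I_j/\pi_{j,t}$. ∎

## B Proof of Theorem 2

**(a)** Let $c=(t,y)\in\mathcal B_s$. By nesting, A3 applies to $c$ on days $s,\dots,t$. Iterated expectations, A1 and A2 give

$$
\mathbb E(N_c\mid X_s,V_s)=\mathbb E(N_c^s\mid X_s,V_s)=\rho_s\lambda_{s,c}.
$$

Given $X_s$, $V_s$ and $B_s=1$, cell $c$ therefore has probability $\lambda_{s,c}/\sum_{c'\in\mathcal B_s}\lambda_{s,c'}$. This does not depend on $V_s$.

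**(b)** Let $\epsilon\in(0,1]$ be a lower bound for the kernels. Write $P_c$ for $P$ conditioned on $(T,Y)=c$. By (6), we can choose versions with $P_c(V_s=\cdot\mid X_s)=p_s(\cdot\mid X_s)$ whenever $c\in\mathcal B_s$.

Generate a unit as follows, using independent noise at each step.

1. Draw a latent cell $\xi$ uniformly.
2. Up to the date of $\xi$, draw $L_s$ from its conditional law under $P_\xi$ given the past, and draw $V_s$ from $p_s(\cdot\mid X_s)$. After that date, use a dummy covariate value with a single option.
3. Give the unit one episode, in cell $\xi$, with probability
$$
\epsilon^K\,P\{(T,Y)=\xi\}\prod_{s:\,\xi\in\mathcal A_s}\frac{P_\xi(V_s\mid X_s)}{p_s(V_s\mid X_s)}\le1,
$$
and no episode otherwise.

Define counterfactuals by intervening on the decisions while keeping the noise fixed. Then A1 holds. Since $V_s$ is drawn from $X_s$ and fresh noise, $N^s\perp V_s\mid X_s$, which gives A2.

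If $\xi\in\mathcal B_s$, nesting shows that step 3 involves only days before $s$. This gives A3.

Multiplying the kernels in step 2 by the probability in step 3 shows that the record law is $P$. The same multiplication under the intervention gives

$$
\mathbb EN^g_c=\nu_0\,\mathbb E_P\Big\{\mathbf e_c\prod_{s:\,c\in\mathcal A_s}\frac{I_s}{p_s(g_s\mid X_s)}\Big\}. \tag{S5}
$$

**(c)** If $\mathcal B_s$ is empty, $p_s$ is unrestricted. At each history reached by $g$ and $g'$, keep the total probability of the two options $g_s,g_s'$ fixed, and split it in proportions $x$ and $1-x$. Every cell in $\mathcal C_s$ belongs to $\mathcal A_s$. By (S5), the ratio in question is a positive constant times $(1-x)/x$. Let $x$ range over $(0,1)$. ∎

## C Proofs of Lemmas 1 and 2

**Lemma 2.** Since $D_{T+1}=\mathbf e$, telescoping gives

$$
\bar M_1\cdots\bar M_T\mathbf e-D_1=\sum_{s\le T}\bar M_1\cdots\bar M_{s-1}(\bar M_sD_{s+1}-D_s).
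$$

The product $\bar M_1\cdots\bar M_{s-1}$ is a function of $X_s$, and

$$
\bar M_sD_{s+1}-D_s=(\bar R_s-R_s)J_sD_{s+1}-(\bar R_s-1)\bar q_sb_s^\top D_{s+1}.
$$

By (2), applying $\mathbb E_s$ to the two terms gives $\beta_s(\pi_s/\bar\pi_s-1)q_s$ and $\beta_s(\pi_s/\bar\pi_s-1)\bar q_s$, respectively. Summing over $s$ proves the lemma. ∎

**Formula (8).** Nesting gives $b_s^\top D_{s+1}=B_s$. It also gives $\mathcal A_s\subseteq\mathcal A_j$ for $j<s$, so that $\bar M_j\bar q_s=\bar R_j\bar q_s$. Let $\bar D_s$ be given by (3) with $\bar R_s$ in place of $R_s$. Then

$$
\bar M_s\bar D_{s+1}=\bar D_s-B_s(\bar R_s-1)\bar q_s.
$$

Iterating this identity gives (8).

**Lemma 1.** Consider a path with $dP_\eta/dP=1+\eta h+O(\eta^2)$ uniformly, where $h$ is bounded and has mean zero. The functions in (2) are ratios of conditional expectations whose denominators are bounded below. By backward induction, they change uniformly by $O(\eta)$ along the path.

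Apply Lemma 2 at $P_\eta$, using the functions of $P$ as working functions. This gives

$$
\psi_g(P_\eta)=\mathbb E_{P_\eta}\phi_g+O(\eta^2).
$$

Thus $\phi_g-\psi_g$ is the nonparametric gradient of $\psi_g$, and the chain rule gives $\varphi$.

Now let the pattern be nested and $P\in\mathcal P$. By (8), both $\phi_g-\psi_g$ and $\varphi$ have the form $h_0+\sum_sB_sh_s$, where:

- $h_0$ is bounded and has mean zero, and it depends only on $(T,Y)$ and the history up to the last decision with $(T,Y)\in\mathcal A_s$;
- $h_s(X_s,V_s)$ is bounded and has mean zero given $X_s$ and $B_s=1$.

For small $\eta$, define

$$
\frac{dP_\eta}{dP}=(1+\eta h_0)\prod_s(1+\eta B_sh_s). \tag{S6}
$$

By (6), the factor for day $s$ has conditional mean one given $(T,Y,X_s)$. On $\{B_s=1\}$, the first factor and the factors for earlier days are functions of $(T,Y,X_s)$. Integrating backwards shows that (S6) is a probability density.

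It also shows that, on $\{B_s=1\}$, the new conditional law of $V_s$ given $(X_s,T,Y)$ is $(1+\eta h_s)P(V_s=\cdot\mid X_s,B_s=1)$. This does not depend on $(T,Y)$, so $P_\eta\in\mathcal P$. The score of the path is the gradient itself, which is therefore the efficient influence function in $\mathcal P$. ∎

## D Proof of Theorem 3 and Corollary 2

**Theorem 3.** Fix a fold, with empirical measure $P_n'$, and condition on the other folds. Then

$$
P_n'\hat\phi_g-\psi_g=(P_n'-P)\phi_g+(P_n'-P)(\hat\phi_g-\phi_g)+(P\hat\phi_g-\psi_g).
$$

By Lemma 2, boundedness and the Cauchy–Schwarz inequality, the last term is at most $C\sum_s\|\hat\pi_s-\pi_s\|\,\|\hat q_s-q_s\|$ in absolute value. The first two terms are $O_P(n^{-1/2})$ by boundedness. This proves (a).

Expression (7) is a polynomial in the bounded quantities $1/\bar\pi_s$ and $\bar q_s$. Under the conditions of (b), it follows that $\|\hat\phi_g-\phi_g\|_{L^2(P)}=o_P(1)$. Chebyshev's inequality then makes the middle term $o_P(n^{-1/2})$.

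Averaging over folds and applying the delta method gives the expansion, and the central limit theorem gives the limit. The same $L^2$ convergence and the law of large numbers give consistency of $\hat\sigma^2$. Efficiency follows from Lemma 1. ∎

**Corollary 2.** We first show that any cohort law whose record law belongs to $\mathcal P$ and satisfies A5 admits counterfactuals satisfying A1–A4.

For each regime, set $N^{K+1}=N$ and proceed backwards. If $I_s=0$ and $c\in\mathcal A_s$, draw $N_c^s$ from a Poisson law with mean $q_{s,c}(X_s)\,b_s^\top N$, using fresh noise. In all other cases set $N^s_c=N^{s+1}_c$.

A1 and A3 hold by construction. Nesting gives $N^s_c=N_c$ for $c\in\mathcal B_s$, so the first part of A4 follows from A5. Where $\nu_s=0$, all Poisson means from day $s$ onwards vanish, which gives the second part.

To check A2, put $\rho_s=\mathbb E(b_s^\top N\mid X_s,V_s)$. For $c\in\mathcal B_s$, the factorization follows from (6). For $c\in\mathcal A_s$, the conditional mean of $N_c^s$ is $q_{s,c}\rho_s$. On $\{I_s=0\}$ this holds by construction. On $\{I_s=1\}$ it follows from (2) and (S3), whose proof uses A2–A4 only on later days.

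Now let $E$ indicate that a unit has an episode. Since $\theta$ depends only on the record law, $\nu_0^{-1}E\varphi(Z)$ is a gradient in the cohort model. Tilt the cohort law by (S6), with score $\varphi$, on $\{E=1\}$, and leave it unchanged on $\{E=0\}$. For small $\eta$, A5 persists with a smaller constant, so this path stays in the model by the preceding construction. Its score is $E\varphi(Z)$. The gradient is therefore efficient, and its variance is $\sigma^2/\nu_0$. ∎

## E Proof of Theorem 4 and Corollary 3

Constants depend only on $\Lambda$ and, in part (b), on the number of folds. Only unvaccinated histories contribute to the expressions below.

We use three consequences of the definition of $\mathcal M(\omega)$.

- A product of at most $K$ numbers in $[1-\Lambda/K,1]$ is at least $e^{-2\Lambda}$.
- By M1, $P(T=t\mid X_s,T\ge s)\ge1/(\Lambda K)$ for $t\ge s$.
- By M1, M2 and the mean value theorem, $|a_{s,t}-a_{s,s}|\le\Lambda\omega_{m-1}/K$ for $s\le t<s+m$.

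### E.1 The bias of a window

Let $\tilde\pi_s(X_s)\in[1-\Lambda/K,1]$ satisfy $|\tilde\pi_s-(1-a_{s,s})|\le\Lambda\omega_{m-1}/K$. We claim that

$$
\Big|\mathbb E_P\prod_{s\le T-m}\frac{I_s}{\tilde\pi_s}-\psi\Big|\le C\omega_{m-1}. \tag{S7}
$$

Multiply the integrand by $\prod_{T-m<s<T}I_s/(1-a_{s,T})$, where the product is over $s\ge1$. Conditioning on $T$ and integrating backwards shows that the expectation is unchanged.

The new integrand and the integrand defining $\psi$ are each $G_{T-1}$ times a product of at most $K$ reciprocals. Corresponding denominators lie in $[1-\Lambda/K,1]$ and differ by at most $\Lambda\omega_{m-1}/K$. Telescoping bounds the difference of the integrands by $2\Lambda e^{2\Lambda}\omega_{m-1}$, which proves (S7).

### E.2 Part (b)

For the delay-$m$ pattern, $\pi_s$ is an average of $1-a_{s,t}$ over $s\le t<s+m$. By (S7), the functional for this pattern is within $C\omega_{m-1}$ of $\psi$.

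We have $Q_s=0$ for $s>K-m$. For other $s$, the numerator of $Q_s$ is at most $e^{2\Lambda}$ and its denominator is at least $m/(2\Lambda K)$. So the truncation ranges contain the true functions.

The sum in (8) has at most $m$ nonzero terms. On a day without vaccination, $|\hat R_s-1|\le2\Lambda/K$. On the day of vaccination $|\hat R_s-1|=1$, and all later terms vanish. Let $A$ indicate vaccination in the record's last $m$ days. Then

$$
|\hat\phi_g|\le C\{1+(K/m)A\},\qquad P(A=1)\le\Lambda m/K.
$$

Hence $\mathbb E_P\hat\phi_g^2\le CK/m$, and the sampling error in each fold has mean absolute value at most $Cv_m$.

For a nested pattern, the remainder in Lemma 2 equals

$$
\sum_s\mathbb E_P\{B_s\hat R_1\cdots\hat R_{s-1}(\pi_s/\hat\pi_s-1)(Q_s-\hat Q_s)\}.
$$

By the Cauchy–Schwarz inequality, its absolute value is at most

$$
2e^{2\Lambda}\,\|K(\hat\pi-\pi)\|_m\,\|(m/K)(\hat Q-Q)\|_m.
$$

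Adding the three errors proves (b).

### E.3 The upper bound in part (a)

Fix $m\le\bar m$. The target and the estimator below lie in $[0,e^{2\Lambda}]$, so we may assume $v_m\le1$. This implies $n\ge2$. We use a product-limit estimator for left-truncated, right-censored data (Tsai et al., 1987).

Among the first $\lfloor n/2\rfloor$ records, let $n_s$ count those with $s\le T<s+m$ and $G_{s-1}=1$. Let $\hat a_s$ be the fraction of them vaccinated on day $s$, with $0/0=0$. For $t\le K-m$, put

$$
\hat S_t=\prod_{s\le t}(1-\hat a_s),\qquad S_t=\prod_{s\le t}(1-a_{s,s}).
$$

Telescoping gives

$$
\hat S_t-S_t=-\sum_{s\le t}\hat S_{s-1}\frac{S_t}{S_s}(\hat a_s-a_{s,s}). \tag{S8}
$$

Let $\mathcal F_{s-1}$ be generated by all dates $T_i$ and all recorded decisions before day $s$. The coefficients $\hat S_{s-1}S_t/S_s$ are $\mathcal F_{s-1}$-measurable and lie in $[0,1]$. Given $\mathcal F_{s-1}$, the $n_s$ vaccination indicators are independent Bernoulli variables with means $a_{s,T_i}$. Therefore

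$$
|\mathbb E(\hat a_s\mid\mathcal F_{s-1})-a_{s,s}|\le\frac\Lambda K\{\omega_{m-1}+\mathbb I(n_s=0)\},\qquad
\operatorname{var}(\hat a_s\mid\mathcal F_{s-1})\le\frac{2\Lambda}{K(n_s+1)}.
$$

The count $n_s$ is binomial, with success probability at least $e^{-2\Lambda}m/(\Lambda K)$. A $\mathrm{Bin}(n',p)$ variable $B$ satisfies $\mathbb E(B+1)^{-1}\le\{(n'+1)p\}^{-1}$. Thus

$$
P(n_s=0)\le\mathbb E(n_s+1)^{-1}\le Cv_m^2.
$$

Split (S8) into a martingale and its predictable part. The martingale has variance at most $Cv_m^2$. The predictable part has mean absolute value at most $C(\omega_{m-1}+v_m^2)$. Consequently,

$$
\max_{t\le K-m}\mathbb E|\hat S_t-S_t|\le C(\omega_{m-1}+v_m).
$$

Let $\hat\psi_m$ be the average of $G_{T-m}/\max(\hat S_{T-m},e^{-2\Lambda})$ over the remaining records, with $\hat S_t=S_t=1$ for $t\le0$. These records are independent of $\hat S$, and $S_t\ge e^{-2\Lambda}$. So replacing the denominator by $S_{T-m}$ changes the average by at most $C(\omega_{m-1}+v_m)$ in mean.

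The resulting average has sampling error at most $Cn^{-1/2}$ in mean, and bias at most $C\omega_{m-1}$ by (S7). Hence

$$
\mathbb E|\hat\psi_m-\psi|\le C(\omega_{m-1}+v_m). \tag{S9}
$$

Choosing the best $m$ proves the upper bound.

### E.4 The lower bound in part (a)

Put $\omega_{\bar m}=\infty$, and let $m\ge1$ be the smallest index with $\omega_m\ge v_m$. Either $m=1$, or $\omega_{m-1}<v_{m-1}\le\sqrt2\,v_m$. In both cases $r_n\le(1+\sqrt2)v_m$. Set

$$
\gamma=\tfrac12\min(1,v_m),\qquad o=\frac1{2K},\qquad o'=oe^\gamma.
$$

Consider two laws without covariates, under both of which $T$ is uniform. Under $P_0$, the odds of $a_{s,t}$ equal $o$ for all $s\le t$. Under $P_1$, they equal $o'$ if $t-s<m$ and $o$ otherwise.

Both laws belong to $\mathcal M(\omega)$. For M1, we have $a_{s,t}\le1/K$, and the probabilities of two dates at an unvaccinated history differ by a factor of at most $e^{K(o'-o)}<2$. For M2, the difference of logits is zero for $u<m$, and is at most $\gamma\le\omega_m\le\omega_u$ in absolute value for $u\ge m$. By Theorem 2(b) with $\delta=1$, both laws arise from populations without unmeasured confounding.

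We have $\psi(P_0)=1$. Since $m\le K/2$,

$$
\psi(P_1)-1=\frac1K\sum_{t=1}^K\Big\{\Big(\frac{1+o'}{1+o}\Big)^{(t-m)_+}-1\Big\}
\ge\frac{o'-o}{1+o}\cdot\frac K8\ge\frac\gamma{32}.
$$

A record contains at most $m$ decisions whose conditional laws differ under $P_0$ and $P_1$. Each contributes a Kullback–Leibler divergence no larger than its chi-squared divergence, which is

$$
\frac{(o'-o)^2}{o(1+o')^2}\le o(e^\gamma-1)^2\le\frac{2\gamma^2}K.
$$

The divergence between the two samples is thus at most $2\gamma^2/v_m^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Le Cam's two-point inequality gives a maximal risk of at least $\gamma/128\ge c\min(1,r_n)$. Adding covariates that are independent of everything else does not change this argument. ∎

### E.5 Corollary 3

We use the method of Lepski (1990). Form $k$ disjoint blocks of size $n'=\lfloor n/k\rfloor$, and put $v_m'=\sqrt{K/(n'm)}$. For each power of two $m\le\bar m$, let $\tilde\psi_m$ be the median of the block estimates $\hat\psi_m$.

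By (S9) and Markov's inequality, each block has error at most $4C(\omega_{m-1}+v_m')$ with probability at least $3/4$. By Hoeffding's inequality and a union bound, all the medians satisfy this bound with probability at least $1-e^{-k/8}\log_2K\ge1-\alpha$.

Intersect the intervals $\tilde\psi_m\pm8Cv_m'$ in increasing order of $m$, and return the midpoint of the last nonempty intersection. Let $m_0\le\bar m$ be the largest power of two with $\omega_{m_0-1}\le v'_{m_0}$. It exists because $\omega_0=0$. On the event above, all intervals with $m\le m_0$ contain $\psi$, so the error is at most $16Cv'_{m_0}$.

If $m<2m_0$, then $v'_m\ge v'_{m_0}/\sqrt2$. If $2m_0\le m\le\bar m$, then $\omega_{m-1}\ge\omega_{2m_0-1}>v'_{m_0}/\sqrt2$. Hence $v'_{m_0}\le\sqrt2\,r_{n'}$, which proves the corollary. ∎
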